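\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst}
\allowdisplaybreaks

\def\rr{\mathbb{R}}
\def\rn{{\mathbb{R}^n}}
\def\zz{\mathbb{Z}}
\def\az{\alpha}
\def\fz{\infty}
\def\ls{\lesssim}
\def\MO{\mathrm{MO}}
\def\cd{\mathscr{D}}
\def\JNQ{JNQ^{\az}_{p,q}(\rn)}
\def\JNQd{JNQ^{\az,\mathrm{dyadic}}_{p,q}(\rn)}
\def\JN{JN^{\mathrm{con}}_{p,q}(\rn)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large John--Nirenberg-$Q$ Spaces via Estimates on One Cube
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 42B35; Secondary 46E30, 46E35. \endgraf
{\it Key words and phrases}. John--Nirenberg-$Q$ space, Sobolev space,
modulus of continuity, mean oscillation, dyadic cube.}}
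\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
This article gives a short and self-contained proof of the classification
of the John--Nirenberg-$Q$ spaces $\JNQ$, for all $p,q\in[1,\fz)$ and
$\az\in\rr$, due to Tao, Yang, and Yuan [arXiv:2112.04293].
The proof rests on elementary estimates on a single cube and needs
no equivalent norm of integral type.
Their mean oscillation characterization and their dyadic intersection
theorem are also proved in full, the former from shifts by one third and
the latter from a finite telescoping sum.
In addition, the endpoint space $JNQ^{\az_0}_{p,q}(\rn)$,
where $\az_0=n(\frac1q-\frac1p)\in(0,1)$, turns out to be a
fractional Sobolev space, with equal norms.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

In this article, functions are Lebesgue measurable and, after a change
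on a null set, finite everywhere. Boundaries of cubes play no role, so a
\emph{cube} is a set $Q=a+[0,\ell)^n$ with $a\in\rn$ and edge length
$\ell(Q):=\ell\in(0,\fz)$. We write $\{Q_j\}_j\in\Pi_\ell$ if the cubes
$Q_j$ are pairwise disjoint and all have edge length $\ell$.
For any $p\in[1,\fz)$ and any $[0,\fz]$-valued function $F$ of cubes, let
$$
N_p(F):=\sup_{\ell\in(0,\fz)}\ \sup_{\{Q_j\}_j\in\Pi_\ell}
\bigg\{\sum_j|Q_j|\,[F(Q_j)]^p\bigg\}^{\frac1p}.
$$

Jia et al. \cite{jtyyz} studied the following variant of the space
$JN_p$ of John and Nirenberg \cite{jn}.

\begin{definition}
Let $p,q\in[1,\fz)$. If $f\in L^1(Q)$, let $f_Q$ be its average over $Q$ and
$$
\MO(Q):=\bigg[\frac1{|Q|}\int_Q|f(x)-f_Q|^q\,dx\bigg]^{\frac1q};
$$
otherwise let $\MO(Q):=\fz$. The \emph{congruent John--Nirenberg space}
$\JN$ consists of all $f$ with $\|f\|_{\JN}:=N_p(\MO)<\fz$.
\end{definition}

The case $p=\fz$ corresponds to $\mathrm{BMO}(\rn)$. Replacing the mean
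oscillation in $\mathrm{BMO}(\rn)$ by a normalized Gagliardo semi-norm
leads to the $Q$ spaces of Ess\'en et al. \cite{ejpx}; see the monograph
\cite{x} and, for the dyadic theory, \cite{dx,j}.
Tao, Yang, and Yuan \cite{tyy} made the same replacement for finite $p$.

\begin{definition}
Let $p,q\in[1,\fz)$ and $\az\in\rr$. For any measurable set
$\Omega\subset\rn$ and any cube $Q$, let
$$
[f]_{\az,\Omega}:=\bigg[\int_\Omega\int_\Omega
\frac{|f(x)-f(y)|^q}{|x-y|^{n+q\az}}\,dx\,dy\bigg]^{\frac1q}
\quad\text{and}\quad
\Phi_\az(Q):=[\ell(Q)]^{\az-\frac nq}[f]_{\az,Q}.
$$
The \emph{John--Nirenberg-$Q$ space} $\JNQ$ consists of all $f$ with
$\|f\|_{\JNQ}:=N_p(\Phi_\az)<\fz$.
\end{definition}

The central result of \cite{tyy} is a classification of these spaces over
all indices \cite[Theorem 2.17]{tyy}, which builds on
\cite[Theorem 2.7]{tyy}. It is followed by two characterizations
\cite[Theorems 3.1 and 3.8]{tyy}. Here the numbering is that of the arXiv
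version. The only earlier proofs known to us are those in \cite{tyy},
which adapt the arguments for $Q$ spaces in \cite{ejpx,x}.
Our purpose is to give simpler proofs of these four theorems.
The tools are classical, and we indicate their origins as we use them.
No result of the cited papers is assumed.

The article is arranged as follows.

Section \ref{s2} proves the classification (Theorem \ref{t-class} below).
In \cite{tyy}, the case $\az<0$ goes through almost increasing set
functions and an equivalent norm of integral type. The case $p=q$, $\az=0$
goes through a comparison of two moduli of continuity over an octant,
and the Sobolev embedding through enlarged cubes with bounded overlap.
We need none of these. Every estimate stays inside the given cube, so
it can be summed over any disjoint family. Moreover, the three-point
inequality \eqref{three}, which serves for $\az<0$, also settles the case
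$p=q$, $\az=0$ at once.

Section \ref{s3} proves the two characterizations (Theorems \ref{t-mo} and
\ref{t-dya} below). For the first, finitely many shifts replace the kernel
estimate averaged over all translations in \cite[Lemma 5.4]{ejpx} and
\cite{tyy}. The second depends in \cite{tyy} on variants of
\cite[Lemmas 5.7, 5.8, and 7.1]{ejpx}, stated there without proof, and on
a partition of a family of cubes into $6^n$ subfamilies. We obtain the key
estimate (Lemma \ref{l-tele} below) directly from a telescoping sum,
without comparing different dyadic grids, and we replace the partition
by a count of volumes.

We close with some notation. The symbol $A\ls B$ means $A\le CB$ with $C$
depending only on $n$ and the indices, and $A\sim B$ means $A\ls B\ls A$.
All spaces are taken modulo constants, so $\{0\}$ stands for the almost
everywhere constant functions. Let $|x|_\fz:=\max_i|x_i|$,
$$
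U:=[0,1)^n,\quad\text{and}\quad \az_0:=n\Big(\frac1q-\frac1p\Big).
$$
The dependence of $\MO$ and $\Phi_\az$ on $f$ and $q$ is suppressed.
Their values for $f$ on $a+\ell U$ equal their values for $f(a+\ell\,\cdot)$
on $U$, and the same is true of $\Psi_\az$ and $\Phi^{\rm d}_\az$ in
Section \ref{s3}. Estimates on one cube therefore need only be proved
for $Q=U$.

\section{Comparison with Other Function Spaces}\label{s2}

Subsection \ref{s2.1} compares $\Phi_\az$ with the mean oscillation.
Subsection \ref{s2.2} treats Sobolev semi-norms and ends with the
classification.

\subsection{Comparison with Congruent John--Nirenberg Spaces}\label{s2.1}

We begin with two observations. First, for any cube $Q$,
\begin{equation}\label{jensen}
[\MO(Q)]^q\le\frac1{|Q|^2}\int_Q\int_Q|f(x)-f(y)|^q\,dx\,dy.
\end{equation}
Indeed, if the right-hand side is finite, then $f-f(y)\in L^q(Q)$ for some
$y$, and the Jensen inequality applies.

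Second, for $\Omega=U$ or $\Omega=\rn$, let
$G(x):=\int_\Omega|f(x)-f(z)|^q|x-z|^{-n-q\az}\,dz$, so that
$\int_\Omega G=[f]_{\az,\Omega}^q$. Since
$|f(x)-f(y)|^q\le2^{q}[|f(x)-f(z)|^q+|f(y)-f(z)|^q]$,
we have, for any $x,y\in\Omega$,
\begin{equation}\label{three}
|f(x)-f(y)|^q\int_\Omega\min\big\{|x-z|^{-n-q\az},|y-z|^{-n-q\az}\big\}\,dz
\le2^{q}[G(x)+G(y)].
\end{equation}
This use of a third point comes from the proofs of
\cite[Theorem 2.3(iii)]{ejpx} and \cite[Theorem 2.7(iii)]{tyy}.

\begin{lemma}\label{l-mo}
Let $q\in[1,\fz)$, $\az,\beta\in\rr$, and $Q$ be a cube. Then
\begin{enumerate}
\item[(i)] $\Phi_\az(Q)\ls\Phi_\beta(Q)$ if $\az\le\beta$;
\item[(ii)] $\MO(Q)\ls\Phi_\az(Q)$;
\item[(iii)] $\Phi_\az(Q)\ls\MO(Q)$ if $\az<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=U$. Then (i) holds because $|x-y|\le\sqrt n$ for $x,y\in U$.

For (ii), fix $x,y\in U$. The points $z\in U$ with $|z_1-x_1|\ge\frac18$
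and $|z_1-y_1|\ge\frac18$ form a set of measure at least $\frac12$, on
which $|x-z|,|y-z|\in[\frac18,\sqrt n]$. Hence \eqref{three} gives
$|f(x)-f(y)|^q\ls G(x)+G(y)$. Integrating in $x$ and $y$ and using
\eqref{jensen}, we obtain (ii).

For (iii), we may assume that $\MO(U)<\fz$. From
$|f(x)-f(y)|\le|f(x)-f_U|+|f(y)-f_U|$, symmetry, and $\az<0$, we get
\[
[\Phi_\az(U)]^q\ls\int_U|f(x)-f_U|^q\,dx
\int_{|h|\le\sqrt n}\frac{dh}{|h|^{n+q\az}}\ls[\MO(U)]^q.\qedhere
\]
\end{proof}

\subsection{Comparison with (Fractional) Sobolev Spaces}\label{s2.2}

As in \cite{tyy}, $W^{\az,q}(\rn)$ is the space with semi-norm
$[f]_{\az,\rn}$, and $\dot W^{1,\gamma}(\rn)$ is the space of weakly
differentiable functions with semi-norm $\|\nabla f\|_{L^\gamma(\rn)}$.
For any $h\in\rn$, let
$$
\omega(f,h):=\|f(\cdot+h)-f\|_{L^q(U\cap(U-h))},
$$
which vanishes when $|h|_\fz\ge1$. By the Tonelli theorem,
\begin{equation}\label{modulus}
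[\Phi_\az(U)]^q=\int_{|h|_\fz\le1}\frac{[\omega(f,h)]^q}{|h|^{n+q\az}}\,dh.
\end{equation}

Part (ii) of the next lemma is a known result, for which see Brezis
\cite{b}. The halving argument is the usual one for moduli of continuity;
for earlier elementary proofs, see \cite{dms,r}.

\begin{lemma}\label{l-const}
Let $q\in[1,\fz)$ and $Q$ be a cube.
\begin{enumerate}
\item[(i)] If $[f]_{0,\rn}<\fz$, then $f$ is constant almost everywhere on $\rn$.
\item[(ii)] If $[f]_{1,Q}<\fz$, then $f$ is constant almost everywhere on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\Omega=\rn$ and $\az=0$ in \eqref{three}. The integral on the
left diverges, so $f(x)=f(y)$ whenever $G(x)$ and $G(y)$ are finite.
Since $G$ is integrable, it is finite almost everywhere, and (i) follows.

For (ii), let $Q=U$. If $x$ and $x+2h$ lie in $U$, then so does $x+h$.
Thus $\omega(f,2h)\le2\omega(f,h)$. Substituting $2^kh$ for $h$ in
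\eqref{modulus}, we find that, for any integer $k\ge0$,
$$
[f]_{1,U}^q
=\int_{|h|_\fz\le2^{-k}}\frac{[2^{-k}\omega(f,2^kh)]^q}{|h|^{n+q}}\,dh
\le\int_{|h|_\fz\le2^{-k}}\frac{[\omega(f,h)]^q}{|h|^{n+q}}\,dh.
$$
The last integrand is integrable, so letting $k\to\fz$ gives $[f]_{1,U}=0$.
\end{proof}

The following estimate is that of \cite[Theorem 1.4(ii)]{x} and
\cite[Proposition 2.16]{tyy}, kept inside the cube by convexity.

\begin{lemma}\label{l-sob}
Let $1\le q\le\gamma<\fz$, $\az<1$, and $f\in\dot W^{1,\gamma}(\rn)$.
Then, for any cube $Q$,
$$
\Phi_\az(Q)\ls[\ell(Q)]^{1-\frac n\gamma}\|\nabla f\|_{L^\gamma(Q)}.
$$
\end{lemma}

\begin{proof}
Both sides are unchanged by rescaling, so let $Q=U$. If $f$ is smooth, then
$f(x+h)-f(x)=\int_0^1h\cdot\nabla f(x+sh)\,ds$, and $x+sh\in U$ whenever
$x,x+h\in U$. The Minkowski and the H\"older inequalities give
$$
\omega(f,h)\le|h|\,\|\nabla f\|_{L^q(U)}\le|h|\,\|\nabla f\|_{L^\gamma(U)}.
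$$
This extends to any $f\in\dot W^{1,\gamma}(\rn)$ by mollification and the
Fatou lemma. We insert it in \eqref{modulus} and note that
$|h|^{q(1-\az)-n}$ is locally integrable.
\end{proof}

We can now prove the classification. In its statement, equalities of
spaces hold with equivalent norms and inclusions are continuous.

\begin{theorem}[{\cite[Theorems 2.7 and 2.17]{tyy}}]\label{t-class}
Let $p,q\in[1,\fz)$, $\az\in\rr$, and $\frac1\gamma:=\frac1p+\frac1n$.
The space $\JNQ$ decreases as $\az$ increases, and the following hold.
\begin{enumerate}
\item[(i)] For $\az_0<0$, $\JNQ=\{0\}$.
\item[(ii)] For $\az_0=0$,
$$
\JNQ=\begin{cases}
JN^{\rm con}_{p,p}(\rn)&\text{if }\az<0,\\
\{0\}&\text{if }\az\ge0.
\end{cases}
$$
\item[(iii)] For $0<\az_0<1$,
$$
\JNQ\begin{cases}
=\JN&\text{if }\az<0,\\
\supset W^{\az_0,q}(\rn)&\text{if }0\le\az\le\az_0,\\
=\{0\}&\text{if }\az>\az_0.
\end{cases}
$$
\item[(iv)] For $\az_0\ge1$,
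$$
\JNQ\begin{cases}
=\JN&\text{if }\az<0,\\
\supset\dot W^{1,\gamma}(\rn)&\text{if }0\le\az<1,\\
=\{0\}&\text{if }\az\ge1.
\end{cases}
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Applying $N_p$ to Lemma \ref{l-mo}, we obtain both the monotonicity in
$\az$ and the equality $\JNQ=\JN$ for every $\az<0$.

Next, we treat the cases in which the space is $\{0\}$.
Let $f\in\JNQ$. For any cube $Q$,
\begin{equation}\label{one}
[\ell(Q)]^{\az-\az_0}[f]_{\az,Q}=|Q|^{\frac1p}\Phi_\az(Q)\le\|f\|_{\JNQ}.
\end{equation}
If $\az\ge1$, then $f$ is constant by Lemmas \ref{l-mo}(i) and
\ref{l-const}(ii). If $\az>\az_0$, then letting $Q$ increase to $\rn$ gives
$[f]_{\az,\rn}=0$, so $f$ is again constant. If $\az=\az_0$, the same
limit gives
\begin{equation}\label{end}
[f]_{\az_0,\rn}\le\|f\|_{JNQ^{\az_0}_{p,q}(\rn)},
\end{equation}
so Lemma \ref{l-const}(i) settles the case $\az=\az_0=0$.
If $\az\le\az_0<0$, then the space coincides with the one of negative index
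$\az_0/2$, which is $\{0\}$ because $\az_0/2>\az_0$.

It remains to prove the two inclusions. Let $\{Q_j\}_j\in\Pi_\ell$.
If $\az_0>0$, then $q<p$, and the identity in \eqref{one} gives
\begin{equation}\label{frac}
\bigg\{\sum_j|Q_j|[\Phi_{\az_0}(Q_j)]^p\bigg\}^{\frac1p}
\le\bigg(\sum_j[f]_{\az_0,Q_j}^q\bigg)^{\frac1q}\le[f]_{\az_0,\rn}.
\end{equation}
With the monotonicity, this proves the inclusion in (iii).
If $\az_0\ge1$ and $\az<1$, then $q\le\gamma<p$ and
$1-\frac n\gamma=-\frac np$. Hence Lemma \ref{l-sob} gives
$$
\bigg\{\sum_j|Q_j|[\Phi_{\az}(Q_j)]^p\bigg\}^{\frac1p}
\ls\bigg(\sum_j\|\nabla f\|_{L^\gamma(Q_j)}^\gamma\bigg)^{\frac1\gamma}
\le\|\nabla f\|_{L^\gamma(\rn)}.
$$
This is the inclusion in (iv), and Theorem \ref{t-class} is proved.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] It is asked in \cite[Remark 2.18]{tyy} whether the inclusions
above are proper. By \eqref{end} and \eqref{frac}, the one in (iii) is an
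equality at $\az=\az_0$, with equal norms.
\item[(ii)] For $\az\ge1$, the arXiv version of \cite{tyy} infers that $f$
is constant from the vanishing of $\inf|f(x)-f(y)|/|x-y|$ on every cube.
That condition alone does not suffice, as $f(x)=x_1$ shows when $n\ge2$.
Lemma \ref{l-const}(ii) supplies this step.
\end{enumerate}
\end{remark}

\section{Mean Oscillations and Dyadic Spaces}\label{s3}

We describe $\JNQ$ by mean oscillations in Subsection \ref{s3.1} and by
its dyadic version in Subsection \ref{s3.2}. By Lemma \ref{l-mo}(ii), both
sides of the equivalences in Theorems \ref{t-mo} and \ref{t-dya} are
infinite unless $f\in L^q_{\rm loc}(\rn)$, which we assume from now on.

\subsection{Description by Mean Oscillations}\label{s3.1}

For any integer $k\ge0$, let $\cd_k(Q)$ be the partition of $Q$ into
$2^{kn}$ congruent cubes, and let $E_k^Qf$ equal $f_I$ on each
$I\in\cd_k(Q)$. By the Jensen inequality, $E_k^Q$ is a contraction on
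$L^q(Q)$. Put $e_k(Q):=|Q|^{-1/q}\|f-E_k^Qf\|_{L^q(Q)}$ and define
$\Psi_\az(Q)\ge0$ by
\begin{equation}\label{psi}
[\Psi_\az(Q)]^q:=\sum_{k=0}^\fz2^{(q\az-n)k}\sum_{I\in\cd_k(Q)}[\MO(I)]^q
=\sum_{k=0}^\fz\big[2^{k\az}e_k(Q)\big]^q.
\end{equation}
The next theorem is \cite[Theorem 3.1]{tyy}, where $q\le p$ is assumed.

\begin{theorem}\label{t-mo}
Let $p,q\in[1,\fz)$ and $\az\in\rr$. Then, for any measurable function $f$,
$$\|f\|_{\JNQ}\sim N_p(\Psi_\az).$$
\end{theorem}

Each direction requires one lemma. For distinct $x,y\in Q$, let
$\delta_Q(x,y)$ be the least edge length of a cube in
$\bigcup_{k\ge0}\cd_k(Q)$ containing both points. Define
$\Phi_\az^{\rm d}(Q)$ in the same way as $\Phi_\az(Q)$, with
$\delta_Q(x,y)$ in place of $|x-y|$. The first lemma uses the kernel
computation of \cite[Lemmas 5.3 and 7.1]{ejpx}.

\begin{lemma}\label{l-chain}
Let $q\in[1,\fz)$ and $\az\in\rr$. Then
$\Psi_\az(Q)\ls\Phi_\az^{\rm d}(Q)\ls\Phi_\az(Q)$ for any cube $Q$.
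\end{lemma}

\begin{proof}
Let $Q=U$, so that $|x-y|_\fz\le\delta_U(x,y)\le1$. If $n+q\az>0$, we apply
\eqref{jensen} to each $I$ in \eqref{psi} and sum a geometric series to get
$$
[\Psi_\az(U)]^q\le\int_U\int_U|f(x)-f(y)|^q
\sum_{1\le2^k\le1/\delta_U(x,y)}2^{k(n+q\az)}\,dx\,dy
\ls[\Phi^{\rm d}_\az(U)]^q\ls[\Phi_\az(U)]^q.
$$
If $n+q\az\le0$, then $\az<0$, and all three quantities are comparable to
$\MO(U)$. For $\Phi_\az$, this is Lemma \ref{l-mo}. For $\Psi_\az$, it
follows from $e_k(U)\le2e_0(U)=2\,\MO(U)$. For $\Phi_\az^{\rm d}$, the upper
bound holds because the kernel is at most $1$. The lower bound is the proof
of Lemma \ref{l-mo}(ii) with $\delta_U$ as the distance, since
$\delta_U(x,z),\delta_U(y,z)\in[\frac18,1]$ for the points $z$ used there.
\end{proof}

To bound $\Phi_\az$ from above, let
$\omega_m:=\sup_{|h|_\fz\le2^{-m}}\omega(f,h)$. Splitting \eqref{modulus}
into the shells $2^{-m-1}<|h|_\fz\le2^{-m}$ gives
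\begin{equation}\label{shell}
[\Phi_\az(U)]^q\ls\sum_{m=0}^\fz(2^{m\az}\omega_m)^q.
\end{equation}
In view of \eqref{psi}, it suffices to control $\omega_m$ by the errors
$e_k$. We first do this with the well-known one-third trick; see Mei
\cite{m} for its use in $\mathrm{BMO}$.

\begin{lemma}\label{l-third}
Let $q\in[1,\fz)$, $\az\in\rr$, and $T:=\{-\frac13,0,\frac13\}^n$.
Then, for any cube $Q$,
$$\Phi_\az(Q)\ls\sum_{t\in T}\Psi_\az(Q+\ell(Q)t).$$
\end{lemma}

\begin{proof}
Let $Q=U$ and $k\ge0$. We claim that any $x,y\in U$ with
$|x-y|_\fz\le2^{-k-2}$ lie in a common cube of $\cd_k(U+t)$ for some
$t\in T$. Each coordinate can be treated separately, so let $n=1$ and
$x\le y$. If $(x,y]$ misses $2^{-k}\zz$, take $t=0$. Otherwise $(x,y]$ misses
both sets $\pm\frac13+2^{-k}\zz$, because their distance from $2^{-k}\zz$ is
$2^{-k}/3$. In this case take $t=-\frac13$ if $y<\frac23$, and $t=\frac13$
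if not. Then $x,y\in U+t$, and the claim follows.

Let $r_t:=|f-E_k^{U+t}f|$ on $U+t$ and $r_t:=0$ elsewhere. By the claim,
$|f(x)-f(y)|\le\sum_{t\in T}[r_t(x)+r_t(y)]$ for all such $x$ and $y$. Thus
$$\omega_{k+2}\le2\sum_{t\in T}e_k(U+t).$$
Also $\omega_1\le\omega_0\le2e_0(U)$. Inserting these bounds in
\eqref{shell} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-mo}]
Lemma \ref{l-chain} gives $N_p(\Psi_\az)\ls N_p(\Phi_\az)$.
Lemma \ref{l-third} gives the converse, because
$\{Q_j+\ell t\}_j\in\Pi_\ell$ whenever $\{Q_j\}_j\in\Pi_\ell$ and $t\in T$.
\end{proof}

\subsection{The Dyadic Intersection Theorem}\label{s3.2}

For any $k\in\zz$, let $\cd_k(\rn):=\{2^{-k}(a+U):\ a\in\zz^n\}$.
On any such cube $I$, the function $\delta_I$ is the usual dyadic distance,
so the following agrees with \cite[Definition 3.2]{tyy}.

\begin{definition}
Let $p,q\in[1,\fz)$ and $\az\in\rr$. The space $\JNQd$ consists of all $f$ with
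$$
\|f\|_{\JNQd}:=\sup_{k\in\zz}
\bigg\{\sum_{I\in\cd_k(\rn)}|I|\,[\Phi_\az^{\rm d}(I)]^p\bigg\}^{\frac1p}<\fz.
$$
\end{definition}

\begin{theorem}[{\cite[Theorem 3.8]{tyy}}]\label{t-dya}
Let $p,q\in[1,\fz)$ and $\az<1/q$. Then $\JNQ=\JNQd\cap\JN$ and
$$\|f\|_{\JNQ}\sim\|f\|_{\JNQd}+\|f\|_{\JN}.$$
\end{theorem}

The point is that no shifts are needed in Lemma \ref{l-third} when
$\az<1/q$. For $q=2$, this is \cite[Lemma 5.8]{ejpx}. We prove it by the
classical method for inverse theorems in approximation theory, applied to
step functions; compare \cite{dp} and \cite[Section 2.1]{o}.
Dyadic telescoping is also used, for a different question on congruent
cubes, by Bai et al. \cite{bpyyz}.

\begin{lemma}\label{l-tele}
Let $q\in[1,\fz)$ and $\az<1/q$. Then $\Phi_\az(Q)\ls\Psi_\az(Q)$ for any
cube $Q$.
\end{lemma}

\begin{proof}
Let $Q=U$, $E_k:=E_k^U$, and $e_k:=e_k(U)$. Fix $m\ge0$ and
$|h|_\fz\le2^{-m}$. On $U$,
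$$
f=f_U+\sum_{k=1}^mu_k+(f-E_mf),\quad\text{where}\quad
u_k:=E_kf-E_{k-1}f=E_k(f-E_{k-1}f).
$$
The function $u_k$ is constant on each $I\in\cd_k(U)$, and
$\|u_k\|_{L^q(U)}\le e_{k-1}$. Let $S_k^\pm$ be the set of all $x\in U$ such
that $x\pm h$ lies outside the cube of $\cd_k(U)$ containing $x$.
Then $|S_k^\pm\cap I|\le n2^{k-m}|I|$ for each $I\in\cd_k(U)$.
If $x,x+h\in U$ and $u_k(x+h)\ne u_k(x)$, then $x\in S_k^+$ and
$x+h\in S_k^-$. Hence
$$
\omega(u_k,h)\le\|u_k\|_{L^q(S_k^+)}+\|u_k\|_{L^q(S_k^-)}
\le2(n2^{k-m})^{\frac1q}e_{k-1}.
$$
Adding these bounds and $\omega(f-E_mf,h)\le2e_m$, we obtain
$$
2^{m\az}\omega_m\ls\sum_{k=0}^m2^{-(m-k)(\frac1q-\az)}\,2^{k\az}e_k.
$$
Since $\az<1/q$, the right-hand side is the convolution of
$\{2^{k\az}e_k\}_{k\ge0}$ with a summable sequence. The lemma now follows
from the Young inequality, \eqref{shell}, and \eqref{psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-dya}]
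By Lemmas \ref{l-chain} and \ref{l-mo}(ii), both norms on the right are
controlled by $\|f\|_{\JNQ}$.

For the converse, let $\{Q_j\}_j\in\Pi_\ell$ and choose $k\in\zz$ with
$2^{-k-1}<\ell\le2^{-k}$. As in \cite{tyy}, we pass to the cubes of
$\mathcal R:=\{2^{-k}(a+[0,2)^n):\ a\in\zz^n\}$.
Each $Q_j$ lies in some $R\in\mathcal R$, and then
$\Phi_\az(Q_j)\ls\Phi_\az(R)\ls\Psi_\az(R)$ by $\ell(R)\sim\ell$ and
Lemma \ref{l-tele}. The cubes $Q_j$ lying in a given $R$ have total measure
at most $|R|$. Moreover, by \eqref{psi},
$$
[\Psi_\az(R)]^q=[\MO(R)]^q+2^{q\az-n}\sum_{I\in\cd_1(R)}[\Psi_\az(I)]^q.
$$
These facts and Lemma \ref{l-chain} give
\begin{align*}
\sum_j|Q_j|[\Phi_\az(Q_j)]^p
&\ls\sum_{R\in\mathcal R}|R|[\Psi_\az(R)]^p\\
&\ls\sum_{R\in\mathcal R}|R|[\MO(R)]^p
+\sum_{R\in\mathcal R}\sum_{I\in\cd_1(R)}|I|[\Phi_\az^{\rm d}(I)]^p\\
&\le2^n\|f\|_{\JN}^p+2^n\|f\|_{\JNQd}^p,
\end{align*}
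because $\mathcal R$ is the union of $2^n$ tilings of $\rn$, one for each
class of $a$ modulo $2\zz^n$. Taking the supremum over $\ell$ and
$\{Q_j\}_j$ proves Theorem \ref{t-dya}.
\end{proof}

\end{document}
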